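\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}

\title{On the $k$-Systems of a Simplicial Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  The vertex stars of a shellable simplicial $(d-1)$-sphere form the
  unique largest $(d-1)$-system of its facet-ridge graph, and the
  sphere can be computed from this graph in polynomial time. Both
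  statements were known for boundaries of polytopes. Moreover, it is
  proved that the first one does not extend to all spheres: for all
  $d\geq 4$ and $2\leq k\leq d-1$ there is a piecewise linear
  $(d-1)$-sphere whose graph has a $k$-system larger than the one
  formed by its faces.
\end{abstract}

\vspace{.3cm}

\noindent
\textbf{MSC~2020:} 52B22 (shellability), 52B05 (combinatorial
properties), 57Q15 (triangulating manifolds)


\section{Introduction}
\label{sec:intro}

A simplicial polytope is determined by its facet-ridge graph. This was
proved by Blind and Mani~\cite{BM87} and, by counting sinks of acyclic
orientations, by Kalai~\cite{Kal88}. Joswig, Kaibel, and
K\"orner~\cite{JKK02} turned the theorem into a min-max relation.
Their main result says that the $k$-faces of the dual simple polytope
form the unique largest $k$-system of the graph, and that an acyclic
orientation certifies maximality. Starting from there,
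Friedman~\cite{Fri09} reconstructed the polytope in polynomial time by
linear programming.

Blind and Mani asked, and Kalai conjectured, that every simplicial
sphere is determined by its facet-ridge graph. Ceballos and
Doolittle~\cite{CD22} confirmed this for spherical subword complexes.
The most general result that we know of is due to Yang~\cite{Yan24}: a
shellable sphere can be reconstructed from its graph. Her procedure
inspects all acyclic orientations and all $k$-systems, so it is not
efficient.

We show that the vertex stars of a shellable $(d-1)$-sphere are the
unique largest $(d-1)$-system of its graph
(Theorem~\ref{thm:minmax}), and that they can be found in polynomial
time, with the dimension as part of the input and without a shelling
being given (Theorem~\ref{thm:algo}). The latter contains the theorems
of both Friedman and Yang. The uniqueness proof in~\cite{JKK02} uses,
for every face, a linear function that puts this face first. A
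shellable sphere comes with no such supply of orders. We work with a
single shelling, and we measure the deviation of a system from the
faces by a vector-valued $1$-cochain on the graph.

Furthermore, we settle whether the theorem of~\cite{JKK02} holds for
all simplicial spheres, which would have implied Kalai's conjecture.
It does not. Already its first inequality fails, for every $d\geq 4$
and every~$k$ (Theorem~\ref{thm:counter}). The conjecture itself
remains open.

For polytopes and shellings see~\cite{Zie95}, and for piecewise linear
(PL) topology see~\cite{RS72}.


\section{Results}
\label{sec:results}

Let~$\Delta$ be a simplicial $(d-1)$-sphere with vertex set~$V$, where
$d\geq 3$. The \df{graph}~$G$ of~$\Delta$ has the facets as its
\df{nodes}, and two of them are adjacent if they share a ridge. By
$G[W]$ we denote the subgraph induced by a set~$W$ of nodes. The
facets containing a face~$\varphi$ induce a connected
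$(d-|\varphi|)$-regular subgraph~$G_\varphi$. Let~$\calV_k(\Delta)$
consist of the node sets of the~$G_\varphi$ with $|\varphi|=d-k$, and
put $f^*_k(\Delta):=|\calV_k(\Delta)|$. If~$\Delta$ is the boundary of
a polytope, this is the number of $k$-faces of the dual polytope. For
$|\tau|=d-2$ the graph~$G_\tau$ is a cycle, the \df{ring} of~$\tau$.

\begin{defn}
  Let $2\leq k\leq d-1$.
  \begin{enumerate}
  \item[(i)] A \df{$k$-frame} consists of a node, its \df{root},
    together with~$k$ edges at this node.
  \item[(ii)] A \df{$k$-system} is a family of non-empty node sets
    which induce $k$-regular subgraphs, such that each $k$-frame lies
    in exactly one of these subgraphs.
  \item[(iii)] For a $(d-1)$-system~$\calT$ let~$\calT^{(k)}$ consist
    of the node sets of the connected components of all graphs
    $G[T_1\cap\dots\cap T_{d-k}]$ with distinct $T_i\in\calT$. We say
    that~$\calT^{(k)}$ is \df{derived} from~$\calT$.
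  \end{enumerate}
\end{defn}

The first two notions are from~\cite{JKK02}. Each node lies in~$d$
members of~$\calT$, and each edge at this node leaves exactly one of
them. Hence~$\calT^{(k)}$ is a $k$-system. In particular, so is
$\calV_k(\Delta)=\calV_{d-1}(\Delta)^{(k)}$. For an
orientation~$\calO$ of~$G$ let~$\calH_k(\calO)$ count the $k$-frames
all of whose edges point to the root.

Suppose that a shelling of~$\Delta$ is given, and let~$\calO_0$ direct
each edge to its earlier end. We need three standard properties.
\begin{enumerate}
\item[(S1)] Each~$G_\varphi$ has only one sink. Hence its nodes in any
  initial segment of the shelling induce a connected graph, and
  $\calH_k(\calO_0)=f^*_k(\Delta)$.
\item[(S2)] The only node of a ring that comes after both of its
  neighbors on the ring is its last node.
\item[(S3)] If~$W$ is an initial segment, then the rings in~$G[W]$
  span the real cycle space of~$G[W]$.
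\end{enumerate}
Here (S1) restates the definition of a shelling, and (S2) follows
because an acyclically oriented cycle has as many sources as sinks.
For~(S3) take a cycle in~$G[W]$ and subtract the ring that contains
the $2$-frame at its last node. By~(S2) only earlier nodes remain, and
induction applies.

\begin{thm}
  \label{thm:minmax}
  Let~$\Delta$ be a shellable $(d-1)$-sphere, and let
  $2\leq k\leq d-1$. Every $k$-system~$\calS$ and every acyclic
  orientation~$\calO$ of~$G$ satisfy
  $$
  |\calS|\stackrel{(1)}{\leq} f^*_k(\Delta)
  \stackrel{(2)}{\leq}\calH_k(\calO)\enspace.
  $$
  Equality holds in~{\rm(2)} exactly if~$\calO$ has a single sink on
  each member of~$\calV_k(\Delta)$. For $k=d-1$, equality holds
  in~{\rm(1)} exactly if $\calS=\calV_{d-1}(\Delta)$. More generally,
  if a derived system $\calS=\calT^{(k)}$ attains equality
  in~{\rm(1)}, then $\calT^{(j)}=\calV_j(\Delta)$ for all
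  $2\leq j\leq d-1$.
\end{thm}

The two inequalities are proved as in~\cite{JKK02}. The point is the
case of equality in~(1), which we prepare next.

A \df{flag} is a pair $(\sigma,a)$ of a facet~$\sigma$ and a vertex
$a\in\sigma$. In~$G$ it is the end at~$\sigma$ of the edge that
crosses the ridge $\sigma\setminus\{a\}$. For a real function~$z$ on
the flags and $\varphi\subseteq\sigma$ we write
$z(\sigma,\varphi):=\sum_{a\in\varphi}z(\sigma,a)$. We call~$z$
\df{consistent} if
$z(\sigma,\sigma\cap\sigma')=z(\sigma',\sigma\cap\sigma')$ for all
edges $\sigma\sigma'$. It \df{respects} the ring~$G_\tau$
if~$z(\sigma,\tau)$ is the same for all nodes~$\sigma$ of this ring.
Note that~$z(\sigma,\varphi)$ is the sum over those edge ends
at~$\sigma$ which are not in~$G_\varphi$. So the first condition
depends only on~$G$, and the second one only on the ring as a subgraph
of~$G$.

For a directed edge from~$\sigma$ to~$\sigma'$ define
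$\delta_z(\sigma,\sigma')\in\R^V$ by
$$
\delta_z(\sigma,\sigma')_a:=
\begin{cases}
  z(\sigma',a)-z(\sigma,a) & \text{if } a\in\sigma\cap\sigma',\\
  0 & \text{otherwise,}
\end{cases}
$$
and extend~$\delta_z$ linearly to the $1$-chains of~$G$. Cycles are
regarded as $1$-chains by choosing a direction. The nodes of a
ring~$G_\tau$ will always be written as
$$
\sigma_i=\tau\cup\{x_i,x_{i+1}\}\qquad(i\in\Z_\ell)\enspace.
$$
The edge $\sigma_{i-1}\sigma_i$ crosses the ridge $\tau\cup\{x_i\}$.
Since~$\Delta$ is a simplicial complex, the~$x_i$ are distinct.

\begin{lem}
  \label{lem:ring}
  Let~$z$ be consistent.
  \begin{enumerate}
  \item[\rm(a)] The function~$z$ respects a ring~$A$ if and only if
    $\delta_z(A)=0$.
  \item[\rm(b)] Let~$D$ be a cycle such that~$z$ vanishes at both ends
    of each of its edges. If~$A$ is a ring, and $D-A$ is a linear
    combination of rings respected by~$z$, then~$z$ respects~$A$.
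  \end{enumerate}
\end{lem}

\textit{Proof.}
  Let $A=G_\tau$. For $a\in\tau$ the sum $\delta_z(A)_a$ telescopes to
  zero. The vertex~$x_i$ lies in only one of the ridges crossed
  by~$A$, so consistency gives
  $$
  \delta_z(A)_{x_i}=z(\sigma_i,x_i)-z(\sigma_{i-1},x_i)
  =z(\sigma_{i-1},\tau)-z(\sigma_i,\tau)\enspace.
  $$
  All other coordinates vanish. This proves~(a).

  In~(b), extend each $z(\sigma,\cdot)$ by zeros to a vector
  in~$\R^V$. On the edges of~$D$ we have
  $\delta_z(\sigma,\sigma')=z(\sigma',\cdot)-z(\sigma,\cdot)$, whence
  $\delta_z(D)=0$. Now~(a) yields $\delta_z(D-A)=0$, thus
  $\delta_z(A)=0$, and~$z$ respects~$A$.
\qed

\medskip
\textit{Proof of Theorem~\ref{thm:minmax}.}
  Each member of~$\calS$ has a sink under~$\calO$, and these sinks
  correspond to the frames counted by~$\calH_k(\calO)$. So
  $|\calS|\leq\calH_k(\calO)$, with equality exactly if all these
  sinks are unique. For $\calS=\calV_k(\Delta)$ this is~(2) with its
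  case of equality, and for $\calO=\calO_0$ it is~(1).

  Let $|\calS|=f^*_k(\Delta)$. Then every $S\in\calS$ has a unique
  sink under~$\calO_0$. Consequently $G[S\cap W]$ is connected or
  empty for every initial segment~$W$. For $k=d-1$ it follows that
  $\calS=\calS^{(d-1)}$. Hence it remains to treat the case
  $\calS=\calT^{(k)}$.

  For $T\in\calT$ let $z_T(\sigma,a)=1$ if $\sigma\in T$ and the edge
  of the flag $(\sigma,a)$ leaves~$T$, and let $z_T(\sigma,a)=0$
  otherwise. Then $\sum_T z_T=1$. Each~$z_T$ is consistent, since
  $z_T(\sigma,\sigma\cap\sigma')$ indicates whether~$T$ contains
  both~$\sigma$ and~$\sigma'$.

  We claim that all~$z_T$ respect all rings, and use induction on the
  last node~$t$ of the ring~$A=G_\tau$. Let~$u$ and~$v$ be the
  neighbors of~$t$ on~$A$, and let~$W$ be the set of nodes before~$t$.
  Exactly $d-2$ members $T\in\calT$ contain $t$, $u$, and~$v$; they
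  are those with $z_T(t,\tau)=1$. Fix one of them. As $d-k\leq d-2$,
  there is a set $S\in\calT^{(k)}$ with $t,u,v\in S\subseteq T$. A
  path from~$u$ to~$v$ in $G[S\cap W]$ closes up through~$t$ to a
  cycle~$D$ in~$G[T]$. The chain $D-A$ lies in~$G[W]$. By~(S3), the
  induction hypothesis, and Lemma~\ref{lem:ring}(b), the
  function~$z_T$ respects~$A$. So these $d-2$ functions have
  $z_T(\sigma,\tau)=1$ on all of~$A$. Since
  $\sum_T z_T(\sigma,\tau)=d-2$, all others have $z_T(\sigma,\tau)=0$
  on~$A$. The claim follows.

  Now let $\sigma\sigma'$ be an edge, $\rho=\sigma\cap\sigma'$, and
  $a\in\rho$. The value
  $z_T(\sigma,a)=z_T(\sigma,\rho)-z_T(\sigma,\rho\setminus\{a\})$ does
  not change if~$\sigma$ is replaced by~$\sigma'$. Thus $z_T(\cdot,a)$
  is constant on the connected graph~$G_a$. This means that the
  components of~$G[T]$ are the graphs~$G_a$ with $z_T(\cdot,a)=1$, and
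  so $\calT^{(j)}=\calV_j(\Delta)$ for all~$j$.
\qed

\medskip
The theorem compares a shellable sphere with arbitrary competitors.
Applying it to $\calT=\calV_{d-1}(\Delta')$ gives the following.

\begin{cor}
  \label{cor:fewer}
  Let~$\Delta$ be a shellable $(d-1)$-sphere, and let~$\Delta'$ be any
  simplicial sphere with the same graph. Then either~$\Delta'$ is
  isomorphic to~$\Delta$, or it has strictly fewer faces than~$\Delta$
  in each of the dimensions $0,\dots,d-3$.
\end{cor}

If both spheres are shellable, their roles can be exchanged, and we
recover the theorem of Yang~\cite{Yan24}. The same lemma also leads to
an efficient reconstruction.

\begin{thm}
  \label{thm:algo}
  There is an algorithm which, given only the graph~$G$ of a shellable
  simplicial sphere~$\Delta$, computes the vertex-facet incidences
  of~$\Delta$ in time polynomial in the size of~$G$.
\end{thm}

We begin with a linear program that is, in essence, the dual program
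of Friedman~\cite{Fri09}; closed walks were brought into the problem
by Kaibel~\cite{Kai02}. A \df{tour} is a closed walk in~$G$ that never
leaves a node along the edge by which it has just arrived. Each
passage through a node uses a $2$-frame, so weights $w\geq 0$ on the
$2$-frames give a weight to each tour. Among all~$w$ for which every
tour has weight at least~$1$, let~$\calW$ be the set of those with
minimal total weight.

For a polytope this program determines the rings. We use it only to
confine them. For directed edges $\alpha,\gamma$ let
$\dist_w(\alpha,\gamma)$ be the least weight of a walk without
reversals that starts with~$\alpha$, ends with~$\gamma$, and uses at
least one $2$-frame. Let~$\Phi$ be a $2$-frame with root~$t$ and
leaves $u,v$, and put $\alpha=(v,t)$ and $\beta=(t,u)$. Consider the
edges not incident with~$t$ that have a direction~$\gamma$ with
$$
w(\Phi)+\dist_w(\beta,\gamma)+\dist_w(\gamma,\alpha)\leq 1
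\qquad\text{for all } w\in\calW\enspace.
$$
Let~$\Gamma_\Phi$ be the component of~$u$ in the graph that they form.

\begin{lem}
  \label{lem:confine}
  Let~$\Delta$ be shellable, and let~$A$ be the ring containing~$\Phi$.
  \begin{enumerate}
  \item[\rm(a)] The graph~$\Gamma_\Phi$ can be computed from~$G$ in
    polynomial time.
  \item[\rm(b)] It contains the path obtained from~$A$ by
    deleting~$t$.
  \item[\rm(c)] If~$t$ is the last node of~$A$ in some shelling, then
    all nodes of~$\Gamma_\Phi$ come before~$t$ in that shelling.
  \end{enumerate}
\end{lem}

\textit{Proof.}
  Write $\beta\to\gamma$ if the directed edge~$\gamma$ may
  follow~$\beta$ in a tour, and $w(\beta,\gamma)$ for the weight of
  their $2$-frame. The function $\dist_w$ is the pointwise supremum of
  the solutions~$p$ of
  $$
  p(\beta,\gamma)\leq w(\beta,\gamma),\qquad
  p(\alpha,\gamma)\leq p(\alpha,\beta)+w(\beta,\gamma)
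  \qquad(\text{all }\alpha\text{ and all }\beta\to\gamma)\enspace.
  $$
  All tours have weight at least~$1$ exactly if there is a solution
  with $p(\alpha,\alpha)\geq 1$ for all~$\alpha$. So the minimal total
  weight is the value of a linear program of polynomial size. The same
  then holds for the maximum over $w\in\calW$ of the expression that
  defines~$\Gamma_\Phi$. This proves~(a).

  Given a shelling, let~$w_0$ be~$1$ on the $2$-frames whose root
  comes after both leaves, and~$0$ on the others. Every tour uses such
  a frame at its last node. By~(S2) the total weight of~$w_0$
  is~$f^*_2(\Delta)$. The rings partition the $2$-frames, so this is
  minimal. Hence $w_0\in\calW$, and every $w\in\calW$ gives weight
  exactly~$1$ to every ring. This implies~(b).

  In~(c) we have $w_0(\Phi)=1$. A tour through~$\Phi$ of $w_0$-weight
  at most~$1$ therefore has~$t$ as its last node, and every edge
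  of~$\Gamma_\Phi$ lies on such a tour.
\qed

\medskip
\textit{Proof of Theorem~\ref{thm:algo}.}
  The algorithm maintains a set~$\calR$ of rings, which is empty at
  the start. Let~$Z$ be the cone of all non-negative consistent
  functions that respect the rings in~$\calR$. In one round the
  following test is applied to each $2$-frame~$\Phi$ that does not yet
  lie on a ring in~$\calR$. Here~$t$ is the root of~$\Phi$, and
  $\Gamma=\Gamma_\Phi$.
  \begin{enumerate}
  \item Check that every cycle of~$\Gamma$ is a linear combination of
    rings in~$\calR$. If not, give up on~$\Phi$ for this round.
  \item Maximize $\sum_\sigma y_\sigma(\sigma,\sigma)$, where~$\sigma$
    runs through the nodes of~$\Gamma$, over all $z\in Z$ and
    $y_\sigma\in Z$ with $z+\sum_\sigma y_\sigma\leq 1$, such that~$z$
    is~$0$ on the two flags at~$t$ which belong to~$\Phi$, and~$1$ on
    the other flags at~$t$. Keep the~$z$ of any optimal solution.
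  \item Look for a cycle~$D$ that consists of~$\Phi$ and a path
    in~$\Gamma$, such that at each node of~$D$ the function~$z$ is~$0$
    on the two flags of~$D$ and~$1$ on the other flags. If there is
    one, add it to~$\calR$.
  \end{enumerate}
  Step~1 is a rank computation, Step~2 is a linear program of
  polynomial size, and in Step~3 one just follows the zeros of~$z$,
  starting at~$t$. None of this requires knowledge of~$\Delta$.

  For the analysis let $A=G_\tau$ be the ring containing~$\Phi$. For
  $a\in V$ let~$\chi_a$ be the function that is~$1$ on the flags
  $(\sigma,a)$ and~$0$ elsewhere. It lies in~$Z$, so
  $z=\sum_{a\in\tau}\chi_a$ shows that Step~2 is feasible.

  We first show that only rings are added. Suppose that~$D$ is found
  in Step~3. By Lemma~\ref{lem:confine}(b) the chain $D-A$ lies
  in~$\Gamma$. By Step~1 and Lemma~\ref{lem:ring}(b) the function~$z$
  respects~$A$, so $z(\sigma,\tau)=z(t,\tau)=d-2$ on all of~$A$. Since
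  $z\leq 1$, it is~$1$ on all flags at nodes of~$A$ that do not belong
  to~$A$. Therefore~$D$ and~$A$ have the same $2$-frame at each common
  node, and $D=A$.

  Next we show that each round adds a ring, as long as one is missing.
  Fix a shelling. Let $A=G_\tau$ be a missing ring whose last node~$t$
  is as early as possible, let~$\Phi$ be its $2$-frame at~$t$, and
  let~$W$ be the set of nodes before~$t$. All rings in~$G[W]$ belong
  to~$\calR$. By Lemma~\ref{lem:confine}(c) the graph~$\Gamma$ lies
  in~$G[W]$, so by~(S3) Step~1 succeeds.

  Let $U\subseteq V$ be the union of the facets that are nodes
  of~$\Gamma$, and let $y\in Z$. By~(S3) and Lemma~\ref{lem:ring}(a)
  the cochain~$\delta_y$ vanishes on all cycles of~$G[W]$. Hence there
  is a function $\hat y\colon W\times U\to\R$ with
  $$
  \hat y(\sigma',a)-\hat y(\sigma,a)=\delta_y(\sigma,\sigma')_a
  $$
  for all edges $\sigma\sigma'$ of~$G[W]$. The difference
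  $\hat y(\cdot,a)-y(\cdot,a)$ is constant on the nodes of~$G_a$
  in~$W$, by~(S1). We normalize it to be zero. Then~$\hat y$
  extends~$y$ and depends linearly on~$y$. Moreover $\hat y\geq 0$,
  because $\hat y(\cdot,a)$ stays constant along any path until the
  path reaches a facet containing~$a$. Put
  $$
  m(y):=\sum_{a\in U}\hat y(\sigma,a)
  \qquad(\sigma\text{ a node of }\Gamma)\enspace.
  $$
  By consistency this sum does not change along an edge of~$\Gamma$,
  so it is independent of~$\sigma$. We have
  $m(y)\geq y(\sigma,\sigma)\geq 0$ and $m(1)=|U|$.

  For a feasible solution in Step~2 the function
  $1-z-\sum_\sigma y_\sigma$ lies in~$Z$. It follows that
  $$
  m(z)+\sum_\sigma y_\sigma(\sigma,\sigma)\leq|U|\enspace.
  $$
  On the other hand, the objective value $|U|-(d-2)$ is attained: take
  $z=\sum_{a\in\tau}\chi_a$, assign each $a\in U\setminus\tau$ to one
  node~$\sigma$ of~$\Gamma$ containing it, and let~$y_\sigma$ be the
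  sum of the~$\chi_a$ assigned to~$\sigma$. So every optimal solution
  has $m(z)\leq d-2$.

  Number the ring~$A$ such that $t=\sigma_0$. Consistency at the two
  edges of~$\Phi$ gives
  $$
  z(\sigma_1,\tau\cup\{x_1\})=d-2
  =z(\sigma_{\ell-1},\tau\cup\{x_0\})\enspace.
  $$
  This exhausts~$m(z)$. Thus $\hat z(\sigma_1,x_i)=0$ for $i\neq 1$,
  and $\hat z(\sigma_{\ell-1},x_i)=0$ for $i\neq 0$. Along the path
  $\sigma_1,\dots,\sigma_{\ell-1}$ the values $\hat z(\cdot,x_0)$ and
  $\hat z(\cdot,x_1)$ never change, and they vanish at one end. Every
  other $\hat z(\cdot,x_i)$ changes at most once, and it vanishes at
  both ends. So all these values are zero on the whole path, that is,
  $z$ vanishes on the flags of~$A$. By consistency
  $z(\sigma_i,\tau)=d-2$ for all~$i$, and Step~3 finds~$A$.

  There are no more rings than $2$-frames, so after polynomially many
  rounds all rings are known. For adjacent nodes $\sigma,\sigma'$ and
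  $a\in\sigma\cap\sigma'$, the flags $(\sigma,a)$ and $(\sigma',a)$
  are the ones by which the ring of
  $(\sigma\cap\sigma')\setminus\{a\}$ continues the edge
  $\sigma\sigma'$. Since each~$G_a$ is connected, the rings thus tell
  which flags carry the same vertex.
\qed

\medskip
It is natural to hope that Theorem~\ref{thm:minmax} is true without
shellability. For $d=3$ it is, since all $2$-spheres are shellable. In
all other cases it is not.

\begin{thm}
  \label{thm:counter}
  For all $d\geq 4$ and $2\leq k\leq d-1$ there is a PL simplicial
  $(d-1)$-sphere~$\Delta$ whose graph has a $k$-system~$\calS$ with
  $|\calS|>f^*_k(\Delta)$.
\end{thm}

A \df{$k$-cover} is a family of non-empty $k$-regular subgraphs, not
necessarily induced, such that each $k$-frame lies in exactly one of
them. We call it \df{large} if it has more than~$f^*_k(\Delta)$
members. The theorem is the combination of Lemmas~\ref{lem:reduce},
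\ref{lem:two}, and~\ref{lem:three}.

\begin{lem}
  \label{lem:reduce}
  It suffices to find a $3$-sphere with a large $2$-cover and a
  $3$-sphere with a large $3$-cover.
\end{lem}

\textit{Proof.}
  Put $j=2$ if $k\leq d-2$, and $j=3$ if $k=d-1$. Let~$\Delta_0$ be a
  $3$-sphere with graph~$G_0$ and a large $j$-cover. Its join with the
  boundary of a $(d-4)$-simplex is a PL $(d-1)$-sphere whose graph is
  the Cartesian product of~$G_0$ with the complete graph~$K_{d-3}$.
  Among the members of its~$\calV_k$ are the products of the members
  of~$\calV_j(\Delta_0)$ with the cliques of size $k-j+1\leq d-3$.
  Replace them by the products of the members of the $j$-cover with
  these cliques. The result is a large $k$-cover.

  Now perform a stellar subdivision of every facet. The new graph has
  a node for each edge end of the old one. Two such nodes are adjacent
  if they belong to the same old node or to the same old edge. For an
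  old $k$-regular subgraph, the ends of its edges induce a new
  $k$-regular subgraph. These lifts of the members of a $k$-cover,
  together with all sets of $k+1$ ends at a common old node, form a
  $k$-system. The same operation turns the old~$\calV_k$ into the new
  one, so the excess is preserved.
\qed

\medskip
Both examples rely on a theorem of Adiprasito and
Pat\'akov\'a~\cite[Theorem~2]{AP24}: a finite simplicial complex~$X$
that has a PL embedding into a PL manifold is a subcomplex of some
triangulation of that manifold. We may assume that~$X$ is an
\df{induced} subcomplex, that is, it contains every face whose
vertices all lie in~$X$. For this, subdivide all faces outside~$X$
stellarly, in order of decreasing dimension.

\begin{lem}
  \label{lem:two}
  There is a simplicial $3$-sphere with a large $2$-cover.
\end{lem}

\textit{Proof.}
  Consider the regular tessellation $\{5,3,5\}$ of hyperbolic
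  $3$-space, with five dodecahedra around each edge~\cite{Cox56}. Its
  symmetry group is finitely generated and linear, hence residually
  finite~\cite{Mal40}. So the tessellation descends to a closed
  orientable manifold~$M$ in which the cells are embedded and any two
  of them meet in a common face or not at all. Let~$B$ be the
  $1$-skeleton. Each edge lies in five pentagons, so there are as many
  pentagons as edges.

  For each pentagon $v_0\dots v_4$ take new vertices $n_0,\dots,n_4$,
  and let~$R$ be the complex with the ten tetrahedra
  $$
  \sigma_i=\{v_{i-1},v_i,v_{i+1},n_i\},\qquad
  \sigma'_i=\{v_i,v_{i+1},v_{i+2},n_i\}\qquad(i\in\Z_5)\enspace.
  $$
  They form a cycle
  $C_R=(\sigma_0,\sigma'_0,\sigma_1,\sigma'_1,\dots)$, which crosses
  the triangles $\{v_i,v_{i+1},n_i\}$ and
  $T_i:=\{v_{i-1},v_i,v_{i+1}\}$ in turn. With indices in~$\Z$, each
  tetrahedron would add one new vertex, and we would get an infinite
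  solid cylinder with all edges on its boundary. The shift
  $i\mapsto i+1$ preserves its orientation. Therefore~$R$ is a solid
  torus, and the boundary of the pentagon is a longitude
  on~$\partial R$.

  Let~$X$ be the union of all these complexes~$R$. Two non-adjacent
  vertices of a pentagon lie in no other pentagon and span no edge
  of~$B$, so the complexes~$R$ meet only in~$B$. Embed each~$R$
  into~$M$ as a thin solid torus that runs just inside the boundary of
  its pentagon and touches~$B$ exactly along this boundary. Then~$X$
  lies in a regular neighborhood of~$B$. This is an orientable
  handlebody and embeds into~$S^3$. Let~$\Delta$ be a triangulation
  of~$S^3$ with~$X$ as an induced subcomplex.

  Consider the $2$-frames on the rings of the edges of~$B$. They
  include the $2$-frames of each~$C_R$, since those at~$\sigma_i$
  and~$\sigma'_i$ lie on the ring of~$v_iv_{i+1}$. Call the others
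  \df{spare}. A tetrahedron of~$X$ contains exactly two edges of~$B$,
  so it is the root of exactly one spare frame. Any other tetrahedron
  contains at most one edge of~$B$. Indeed, as~$X$ is induced, it
  would otherwise contain some~$T_i$, and both tetrahedra at~$T_i$
  lie in~$X$. So each node is the root of at most one spare frame.

  An edge of~$G$ lies in a spare frame at both of its ends or at
  neither. The former holds if it crosses some~$T_i$, and the latter
  if it crosses some $\{v_i,v_{i+1},n_i\}$. Every other triangle
  contains at most one edge of~$B$; if it contains one, then the
  frames of its ring are spare on both sides. Thus the spare frames
  are the $2$-frames of a non-empty $2$-regular subgraph. Replacing
  the rings of the edges of~$B$ by this subgraph and the cycles~$C_R$
  gives a $2$-cover with $f^*_2(\Delta)+1$ members.
\qed

\medskip
For $k=3$ we need a building block. A triangle of a $3$-dimensional
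complex is \df{free} if it lies in only one tetrahedron. Complexes
with property~(a) below were used by Haase and Ziegler~\cite{HZ02} to
disprove a conjecture of Perles. We follow their method, which is to
attach partial vertex stars to a three-colored $2$-complex that does
not separate space. Properties~(b) and~(c) are what is needed in
addition.

\begin{lem}
  \label{lem:block}
  There is a pure $3$-dimensional simplicial complex~$N$, PL embedded
  in~$\R^3$ with connected complement, with the following properties.
  \begin{enumerate}
  \item[\rm(a)] Each tetrahedron has exactly one free triangle, and
    each vertex lies in a free triangle.
  \item[\rm(b)] The vertices can be colored by $0,1,2$ such that each
    free triangle gets all three colors.
  \item[\rm(c)] The triangles that are not free can be colored by
    $0,1,2$ such that each tetrahedron gets all three colors.
  \end{enumerate}
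\end{lem}

\textit{Proof.}
  Take the boundary of a solid torus in~$\R^3$ together with a
  meridian disk. Remove a small disk from each of the two, and connect
  the holes by a tube inside the solid torus. In the resulting
  polyhedron~$C$ three sheets meet along a circle. Cutting along the
  circle leaves a sphere~$\Sigma$ with three holes, with boundary
  curves $\partial_0,\partial_1,\partial_2$. Since~$\Sigma$ is
  connected and three is odd, $H_2(C;\Z_2)=0$. Call the two sides
  of~$\Sigma$ \df{plus} and \df{minus}. Along the circle, let~$K_j$ be
  the wedge between the two sheets that end in the
  curves~$\partial_i$ with $i\neq j$.

  Make the circle a triangle $c_0c_1c_2$. Triangulate~$\Sigma$ and
  give its vertices the types plus, minus, and neutral, such that
  \begin{itemize}
  \item each triangle has one vertex of each type;
  \item on~$\partial_i$ the vertex~$c_i$ is neutral, and for $j\neq i$
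    the type of~$c_j$ is the side of this sheet that faces~$K_j$;
  \item different curves~$\partial_i$ have edge distance at least~$5$.
  \end{itemize}
  To do so, delete three distant triangles from a fine barycentric
  subdivision of a $2$-sphere. Adjacent triangles have opposite cyclic
  orders of types, so the three cyclic orders can be prescribed.
  Now~$C$ is a simplicial complex.

  To each vertex~$a$ of~$C$, except for the neutral ones off the
  circle, we associate a polygon~$L_a$ and a side of the disk
  $a*L_a\subset C$. If~$a$ is off the circle, then~$L_a$ is its link,
  and the side is its type. If $a=c_j$, then~$L_a$ is the union of the
  links of~$c_j$ in the two sheets that bound~$K_j$, and the side
  is~$K_j$. In this way each of the two sides of each triangle of~$C$
  is used exactly once, namely by its vertex of that type. Every edge
  of~$L_a$ joins a neutral and a non-neutral vertex of~$\Sigma$.

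  Give~$c_j$ the color~$j$. A neutral vertex off the circle gets
  color~$i$ if it is adjacent to~$\partial_i$, and color~$0$ if there
  is no such~$i$. By the distance condition, the neutral neighbors of
  any remaining vertex use at most two colors; give it one that they
  do not use. This coloring is proper on every~$L_a$.

  Moreover, $L_a$ has even length, and one of its two classes of
  alternate vertices misses a color. For~$a$ off the circle, the
  neutral class misses the color of~$a$. For $a=c_j$ let
  $\{i,i',j\}=\{0,1,2\}$. Then~$L_a$ consists of two paths of odd
  length between~$c_i$ and~$c_{i'}$. The neutral vertices have
  color~$i$ on the path in the sheet of~$\partial_i$, and color~$i'$
  on the other path. So the class of~$c_i$, which consists of the
  neutral vertices of the first path and the non-neutral ones of the
  second, misses~$i'$.

  We fill~$L_a$ with a triangulated disk~$D_a$ in two steps. First
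  join a new vertex of the missing color to that class. This divides
  the disk into properly colored quadrangles. Each of them can be
  written as $pqrs$ such that~$q$ and~$s$ have the same color. Insert
  a path from~$p$ to~$r$, with one new inner vertex if~$p$ and~$r$
  have the same color and with two otherwise, and join the new
  vertices to~$q$ and~$s$. Color the path alternately with the two
  colors different from that of~$q$. Then~$D_a$ is properly
  three-colored.

  The disk~$D_a$ also has a proper coloring by~$\Z_2^2$. Use $(0,0)$
  and $(0,1)$ for the two classes of the bipartite graph from the
  first step, and use $(1,0)$ and $(1,1)$ for the inner vertices of
  the inserted paths. Label each edge by the sum of the colors of its
  ends. Then each triangle of~$D_a$ sees all three non-zero labels,
  and all edges of~$L_a$ have the label~$(0,1)$.

  Let~$N$ be the union of the balls $a*D_a$, each embedded as a thin
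  lens on the chosen side of $a*L_a$. It collapses to~$C$, so its
  complement is connected by Alexander duality. The free triangles are
  those of the disks~$D_a$, and every vertex of~$C$ lies on
  some~$L_a$. This gives~(a) and~(b). For~(c), rename the non-zero
  labels as $0,1,2$, and color the triangle $a*e$ by the label of the
  edge~$e$ of~$D_a$. A triangle of~$C$ gets the same color from both
  of its lenses.
\qed

\begin{lem}
  \label{lem:three}
  There is a simplicial $3$-sphere with a large $3$-cover.
\end{lem}

\textit{Proof.}
  Let~$U$ be the vertex set of~$N$. Choose a prime $q\geq|U|$ and
  regard~$U$ as a subset of~$\Z_q$. For $g,h\in\Z_q$ let~$N_{g,h}$ be
  the copy of~$N$ in which the vertex~$u$ is renamed $(u,g+hu)$. Two
  copies share at most one vertex. Their union~$X$ has $q|U|$
  vertices, and it inherits the colorings~(b) and~(c).

  To embed~$X$ into~$S^3$, place the~$q^2$ copies in disjoint balls.
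  The complement of the copies is connected, and by~(a) every vertex
  can be reached from it. So for each vertex of~$X$ we can join
  its~$q$ representatives to a common point by arcs through the
  complement, such that the resulting trees are pairwise disjoint. A
  regular neighborhood of a tree is a ball. Replace the part of the
  copies inside this ball by the cone over their intersection with its
  boundary. This gives a PL embedding of~$X$. Let~$\Delta$ be a
  triangulation of~$S^3$ with~$X$ as an induced subcomplex.

  We label the flags of~$\Delta$. In a tetrahedron of~$N_{g,h}$, the
  vertex opposite to the free triangle gets the label $\lambda_{g,h}$,
  and the vertex opposite to a triangle of color~$i$ gets the
  label~$i$. In a tetrahedron outside~$X$, a vertex of~$X$ is labeled
  by its color from~(b), and any other vertex is its own label.

  Each tetrahedron has four different labels. Inside~$X$ this is~(c).
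  If a tetrahedron outside~$X$ contains two vertices of~$X$, then they
  span an edge of~$X$. The ring of this edge leaves~$X$, so the edge
  lies in a free triangle, and~(b) applies.

  Two adjacent tetrahedra induce the same set of labels on their
  common triangle. If both lie in~$N_{g,h}$ and the triangle has
  color~$i$, this set is $\{\lambda_{g,h},0,1,2\}\setminus\{i\}$. If
  just one lies in~$X$, it is $\{0,1,2\}$. If neither does, there is
  nothing to show.

  Hence the tetrahedra and triangles that carry a given label form a
  $3$-regular subgraph of~$G$, and these subgraphs form a $3$-cover.
  As~$f^*_3(\Delta)$ is the number of vertices of~$\Delta$, the number
  of labels is
  $$
  q^2+3+\bigl(f^*_3(\Delta)-q|U|\bigr)>f^*_3(\Delta)\enspace.
  $$
  So the cover is large.
\qed


\section{Discussion}
\label{sec:disc}

The algorithm of Theorem~\ref{thm:algo} neither finds a shelling nor
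checks that one exists; a shelling enters only into its analysis. Its
first linear program does, however, provide an obstruction that can be
tested in polynomial time. For a shellable sphere the minimal total
weight equals~$f^*_2(\Delta)$, whereas for the sphere of
Lemma~\ref{lem:two} it is larger.

Theorem~\ref{thm:minmax} leaves one case undecided. For $k\leq d-2$ we
have proved uniqueness only among derived systems, while for polytopes
it holds among all $k$-systems~\cite{JKK02}. We do not know whether
the graph of a shellable sphere can have a second $k$-system of
maximal size. This is why our algorithm does not simply read off the
rings from Friedman's program.

Theorem~\ref{thm:counter} does not disprove Kalai's conjecture, since
we do not claim that the large systems consist of the faces of another
sphere. It does show that the faces of a general sphere cannot be
characterized as a largest $k$-system, for any~$k$. Between the two
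theorems lie the constructible spheres, which by recent work of
Benedetti and Menara~\cite{BM26} need not be shellable. It would be
interesting to know on which side they fall. Even the following is
open: can a shellable sphere share its graph with a sphere that is not
shellable? By Corollary~\ref{cor:fewer} the latter would have fewer
vertices.


\begin{thebibliography}{99}

\bibitem{AP24}
K.~Adiprasito and Z.~Pat\'akov\'a, \textit{A higher-dimensional version
of F\'ary's theorem}, arXiv:2404.12265.

\bibitem{BM26}
B.~Benedetti and G.~Menara, \textit{Constructible unshellable spheres},
arXiv:2611.39748.

\bibitem{BM87}
R.~Blind and P.~Mani-Levitska, \textit{Puzzles and polytope
isomorphisms}, Aequationes Math. \textbf{34} (1987), 287--297.

\bibitem{CD22}
C.~Ceballos and J.~Doolittle, \textit{Subword complexes and Kalai's
conjecture on reconstruction of spheres}, arXiv:2206.15461.

\bibitem{Cox56}
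H.~S.~M.~Coxeter, \textit{Regular honeycombs in hyperbolic space},
Proceedings of the International Congress of Mathematicians
(Amsterdam, 1954), vol.~III, 155--169.

\bibitem{Fri09}
E.~J.~Friedman, \textit{Finding a simple polytope from its graph in
polynomial time}, Discrete Comput. Geom. \textbf{41} (2009), 249--256.

\bibitem{HZ02}
C.~Haase and G.~M.~Ziegler, \textit{Examples and counterexamples for the
Perles conjecture}, Discrete Comput. Geom. \textbf{28} (2002), 29--44.

\bibitem{JKK02}
M.~Joswig, V.~Kaibel, and F.~K\"orner, \textit{On the $k$-systems of a
simple polytope}, Israel J. Math. \textbf{129} (2002), 109--117;
arXiv:math/0012204.

\bibitem{Kai02}
V.~Kaibel, \textit{Reconstructing a simple polytope from its graph},
arXiv:math/0202103.

\bibitem{Kal88}
G.~Kalai, \textit{A simple way to tell a simple polytope from its
graph}, J. Combin. Theory Ser.~A \textbf{49} (1988), 381--383.

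\bibitem{Mal40}
A.~I.~Mal'cev, \textit{On isomorphic matrix representations of infinite
groups}, Mat. Sbornik \textbf{8} (1940), 405--422.

\bibitem{RS72}
C.~P.~Rourke and B.~J.~Sanderson, \textit{Introduction to
Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Yan24}
Y.~Yang, \textit{Reconstructing a shellable sphere from its facet-ridge
graph}, arXiv:2401.04220.

\bibitem{Zie95}
G.~M.~Ziegler, \textit{Lectures on Polytopes}, Springer, 1995.

\end{thebibliography}

\end{document}
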